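\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dep}{depth}

\begin{document}
\title[Logarithmic operators from two free bosons]{Logarithmic intertwining operators from two free bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Milas's theorems on the existence and the depth of logarithmic intertwining operators for the rank one Heisenberg vertex operator algebra $M(1)_a$. We adjoin the two given modules to two separate copies of $M(1)_a$ and let $M(1)_a$ act diagonally on the tensor product. Up to an explicit factor, every intertwining operator is then a component of the vertex operator map of this tensor product. The Jacobi identity is inherited from that map, so neither an extension theorem nor a calculation with exponential vertex operators is needed to establish it. The depth is read off from the powers of one nilpotent matrix.
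\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Logarithms enter the correlation functions of a conformal field theory when the operator $L(0)$ has Jordan blocks \cite{Gu}. In vertex algebra theory they are accounted for by logarithmic intertwining operators \cite{M1}, \cite{HLZ}.

The basic examples come from the Heisenberg vertex operator algebra $M(1)_a$ and its modules $W_i=M(1)_a\otimes\Omega_i$, where the zero mode $h(0)$ need not be diagonalizable on $\Omega_i$. They are the subject of the two main theorems of Milas's paper \cite{M2}. Theorem 5.5 there gives a sharp bound for the {\em depth} of an intertwining operator, that is, the highest power of $\log(x)$ in it, and embeds the space of such operators in a sum of copies of $\Hom_\h(\Omega_1\otimes\Omega_2,\Omega_3)$. Theorem 7.5 attaches an explicit intertwining operator to every element of $\Hom_\h(\Omega_1\otimes\Omega_2,\Omega_3)$. These operators were applied to $\mathcal{W}$-algebras in \cite{AM1}.

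Most of the work lies in the existence. In \cite{M2} an operator is first written down on $\Omega_1\otimes W_2$, and its translation invariance is checked in a Jordan basis. It is then extended to $W_1\otimes W_2$ by a logarithmic version of the nuclear democracy theorem of \cite{TK}, \cite{Li1}. Runkel \cite{R} later treated the first step for all free super-bosons by means of normal ordered exponentials, and identified the space of operators on $\Omega_1\otimes W_2$ with $\Hom_\h(\Omega_1\otimes\Omega_2,\Omega_3)$. To get the Jacobi identity from there one still needs the extension step (see also the appendix of \cite{MY}). Another route goes through conjugation formulas for exponential operators such as Li's $\Delta$-operator \cite{Li2}. It is followed in \cite{TZ} for irreducible modules, and a logarithmic $\Delta$-operator is used in \cite{AM2}. There are also general descriptions of logarithmic intertwining operators by conformal blocks \cite{Ar} and by bimodules \cite{HY}.

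In this paper we prove both theorems without any of these tools. The idea is already visible for irreducible modules, where $h(0)$ acts on $\Omega_1$ and $\Omega_2$ by scalars $\lambda$ and $\nu$. If $\lambda=0$, the intertwining operator is the module action itself, and if $\nu=0$ it is obtained from the module action by skew-symmetry. For {\em two} free bosons, the tensor product of these operators is an intertwining operator for the momenta
$$(\sqrt2\,\lambda,\,0)\quad\text{and}\quad(0,\,\sqrt2\,\nu).$$
In the orthonormal basis $(1,\pm1)/\sqrt2$ these momenta read $(\lambda,\lambda)$ and $(\nu,-\nu)$. If we now project out the second boson, we are left with a solution of the Jacobi identity for one boson and the momenta $\lambda,\nu$. The factor $x^{\lambda\nu}$ makes it translation invariant. At no point does it matter that $\lambda$ and $\nu$ are scalars. When they are matrices, this last factor produces all the logarithms.

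The ingredients are classical. Adjoining a module to a vertex algebra is explained in \cite{LL}, and was used to build logarithmic modules in \cite{AM3}. The diagonal action is the abelian case of the coset construction \cite{GKO}. The reduction to a differential equation on lowest weight spaces goes back to \cite{KZ}, \cite{TK}, and Lemma \ref{unique} is a form of the injectivity argument in \cite{M2}. Our contribution is the construction in Proposition \ref{doubling}, which we have not seen elsewhere, and the resulting short proof.

The paper is organized as follows. Section 1 contains the definitions and the textbook facts that we use. In Section 2 we prove uniqueness and compute the depth. Section 3 contains the construction, and in Section 4 we recover the hidden intertwining operators among $M(1)_a$-modules. We do not revisit their restrictions to Virasoro submodules, which are studied in Sections 9 and 10 of \cite{M2}.

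\section{$M(1)_a$-modules and logarithmic intertwining operators}

Let $\h=\C h$. An $\h$-module is a vector space $\Omega$ with an operator $h(0)$. Put $M(1)=\C[h(-1),h(-2),\dots]$. On $M(1)\otimes\Omega$ we let $h(0)$ act on the second factor, and for $n>0$ we let $h(-n)$ act by multiplication and $h(n)$ by $n\,\partial/\partial h(-n)$. Then
\begin{equation}\label{heis}
[h(m),h(n)]=m\,\delta_{m+n,0}.
\end{equation}
We identify $\Omega$ with $1\otimes\Omega$ and write $\pi:M(1)\otimes\Omega\to\Omega$ for the constant term of a polynomial.

The space $M(1)$ is a vertex algebra generated by $h(-1)\vac$, whose modes are the $h(n)$. With the conformal vector $\frac12h(-1)^2\vac+a\,h(-2)\vac$ it is denoted by $M(1)_a$. Each $M(1)_a\otimes\Omega$ is a weak $M(1)_a$-module, and a linear map of weak modules is a module map as soon as it commutes with all $h(n)$ \cite[Sections 6.2, 6.3]{LL}. We have $L(-1)=\sum_{n\ge0}h(-n-1)h(n)$, so that
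\begin{equation}\label{L-1}
\pi L(-1)=0,\qquad L(-1)w=h(-1)h(0)w\quad(w\in\Omega).
\end{equation}
By the Stone--von Neumann theorem \cite[Theorem 1.7.3]{FLM}, every logarithmic module $W$ in the sense of \cite{M2} is isomorphic to $M(1)_a\otimes\Omega(W)$, where $\Omega(W)$ is the common kernel of the $h(n)$, $n>0$. So we lose nothing by setting, for the rest of the paper,
$$W_i=M(1)_a\otimes\Omega_i,\qquad i=1,2,3.$$
As in \cite{M2}, the spaces $\Omega_1$ and $\Omega_2$ are finite-dimensional. The $\h$-module $\Omega_3$ is arbitrary.

Below, $W\{x\}$ is the space of formal series in complex powers of $x$ with coefficients in $W$, and $\log(x)$ is a formal variable with derivative $x^{-1}$.

\begin{definition}
A {\em Jacobi map} of type $\binom{W_3}{W_1\ W_2}$ is a linear map
$$\Y(\cdot,x)\,\cdot:\ W_1\otimes W_2\longrightarrow W_3\{x\}[\log(x)]$$
with the following two properties.
\begin{itemize}
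\item[(i)] Given $w_1$, $w_2$ and $\alpha\in\C$, the power $x^{\alpha-m}$ is absent from $\Y(w_1,x)w_2$ for all large integers $m$.
\item[(ii)] For $v\in M(1)_a$ and $w\in W_1$ the Jacobi identity holds:
\begin{multline}\label{jacobi}
x_0^{-1}\delta\Big(\frac{x_1-x_2}{x_0}\Big)Y(v,x_1)\Y(w,x_2)
-x_0^{-1}\delta\Big(\frac{x_2-x_1}{-x_0}\Big)\Y(w,x_2)Y(v,x_1)\\
=x_2^{-1}\delta\Big(\frac{x_1-x_0}{x_2}\Big)\Y(Y(v,x_0)w,x_2).
\end{multline}
\end{itemize}
A {\em logarithmic intertwining operator} is a Jacobi map which also satisfies
$$[L(-1),\Y(w,x)]=\frac{d}{dx}\Y(w,x).$$
These operators form a vector space $I\binom{W_3}{W_1\ W_2}$. If $\Y=\sum_j\Y^{(j)}\log^j(x)$ is nonzero, its {\em depth} is $\sup\{j:\Y^{(j)}\ne0\}$.
\end{definition}

Properties (i) and (ii) are visibly preserved by sums, by multiplication with $x^\gamma\log^j(x)$, by composition with a module map on the target, and by passing from $\Y$ to $\Y^{(j)}$.

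We shall use three standard facts about vertex algebras.
\begin{itemize}
\item[(V1)] The tensor product of two vertex algebras is a vertex algebra, with $Y(u_1\otimes u_2,x)=Y(u_1,x)\otimes Y(u_2,x)$ \cite[Section 3.12]{LL}.
\item[(V2)] If $W$ is a weak module for a vertex operator algebra $V$, then $V\oplus W$ is a vertex algebra, with
$$Y(v+w,x)(v'+w')=Y(v,x)(v'+w')+e^{xL(-1)}Y(v',-x)w$$
for $v,v'\in V$ and $w,w'\in W$ \cite[Section 4.8]{LL}.
\item[(V3)] If the modes of a vector $b$ in a vertex algebra $U$ satisfy \eqref{heis}, there is a vertex algebra homomorphism $M(1)\to U$ sending $h(-1)\vac$ to $b$.
\end{itemize}
All three are elementary. In (V2) the only point is the locality of $Y(v,x_1)$ and $Y(w,x_2)$. Their two products vanish on $W$, and they send $v'\in V$ to
$$e^{x_2L(-1)}Y(v,x_1-x_2)Y(v',-x_2)w\quad\text{and}\quad e^{x_2L(-1)}Y(Y(v,x_1)v',-x_2)w.$$
So locality is just the weak associativity of $W$. In (V3) one takes the map of Heisenberg modules with $\vac\mapsto\vac$. It respects vertex operators because on both sides these are the same normal ordered products of derivatives of the generating field.

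\section{Logarithmic intertwining operators for $M(1)_a$: Uniqueness and depth}

On $\Omega_1\otimes\Omega_2$ we have the commuting operators
$$A=h(0)\otimes1,\qquad B=1\otimes h(0),$$
and $h(0)$ acts as $A+B$. For an operator $C$ on a finite-dimensional space we define $x^C$ to be $x^\gamma e^{(C-\gamma)\log(x)}$ on the generalized eigenspace with eigenvalue $\gamma$. This is a finite sum of terms $x^\gamma\log^j(x)$ whose coefficients are polynomials in $C$. Its inverse is $x^{-C}$, and $x\frac{d}{dx}x^C=Cx^C$.

Let $\Y$ be a Jacobi map. For $v=h(-1)\vac$ and $w\in\Omega_1$, the residue of \eqref{jacobi} in $x_0$ reads
\begin{equation}\label{comm}
[h(n),\Y(w,x)]=x^n\,\Y(h(0)w,x),\qquad n\in\Z,\ \ w\in\Omega_1.
\end{equation}
Since $\pi h(-n)=0$ for $n>0$, this gives
\begin{equation}\label{lower}
\pi\Y(w,x)h(-n)=-x^{-n}\,\pi\Y(h(0)w,x),\qquad n>0,\ \ w\in\Omega_1.
\end{equation}
We define the {\em lowest part} $t_\Y(x)\in\Hom(\Omega_1\otimes\Omega_2,\Omega_3)\{x\}[\log(x)]$ by
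$$t_\Y(x)(w_1\otimes w_2)=\pi\Y(w_1,x)w_2 .$$

\begin{lemma}\label{unique}
A Jacobi map is determined by its lowest part. The same is true of a linear map $\Omega_1\otimes W_2\to W_3\{x\}[\log(x)]$ that satisfies \eqref{comm}.
\end{lemma}

\begin{proof}
Suppose that $\Y$ satisfies \eqref{comm} and $t_\Y=0$. Let $S\subset W_3$ be the span of the coefficients of all $\Y(w,x)w_2$ with $w\in\Omega_1$ and $w_2\in W_2$. By \eqref{lower} and induction on the degree of the polynomial $w_2$, we have $\pi S=0$. By \eqref{comm}, $S$ is stable under $h(n)=n\,\partial/\partial h(-n)$ for $n>0$. Thus every element of $S$ is a polynomial which vanishes at the origin together with all its derivatives, and $S=0$. This proves the second assertion.

If $\Y$ is a Jacobi map, then \eqref{jacobi} shows that $\{w:\Y(w,x)=0\}$ is a submodule of $W_1$. It contains $\Omega_1$, so it equals $W_1$.
\end{proof}

\begin{lemma}\label{kz}
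A Jacobi map $\Y$ is a logarithmic intertwining operator if and only if $t_\Y(x)=Tx^{AB}$ for some linear map $T:\Omega_1\otimes\Omega_2\to\Omega_3$. In that case $T$ is an $\h$-module map.
\end{lemma}

\begin{proof}
Put $\D(w,x)=[L(-1),\Y(w,x)]-\frac{d}{dx}\Y(w,x)$. The derivation
$$[L(-1),\,\cdot\,]-\frac{\partial}{\partial x_1}-\frac{\partial}{\partial x_2}$$
annihilates $Y(v,x_1)$ and the three delta function factors in \eqref{jacobi}, and it sends $\Y(\cdot,x_2)$ to $\D(\cdot,x_2)$. Applying it to \eqref{jacobi}, we find that $\D$ is a Jacobi map, property (i) being clear. By Lemma \ref{unique}, $\D=0$ if and only if $t_\D=0$.

For $w_1\in\Omega_1$ and $w_2\in\Omega_2$, formulas \eqref{L-1} and \eqref{lower} give
$$\pi[L(-1),\Y(w_1,x)]w_2=-\pi\Y(w_1,x)h(-1)h(0)w_2=x^{-1}\pi\Y(h(0)w_1,x)h(0)w_2 .$$
Hence
$$t_\D(x)=x^{-1}t_\Y(x)AB-\frac{d}{dx}t_\Y(x)=-\Big(\frac{d}{dx}\big(t_\Y(x)x^{-AB}\big)\Big)x^{AB}.$$
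A series $\sum_\alpha x^\alpha p_\alpha(\log(x))$ with polynomials $p_\alpha$ has zero derivative exactly when $\alpha p_\alpha+p_\alpha'=0$ for all $\alpha$, that is, when it is constant. So $t_\D=0$ if and only if $t_\Y(x)x^{-AB}$ is a constant $T$. Finally, \eqref{comm} with $n=0$ gives $h(0)t_\Y(x)=t_\Y(x)(A+B)$, whence $h(0)T=T(A+B)$.
\end{proof}

We denote the map $T$ of the lemma by $T_\Y$. The next theorem contains Theorem 5.5 of \cite{M2} (see Remark \ref{embedding} for the comparison of part (ii)).

\begin{theorem}\label{depth}
Let $h(0)$ have minimal polynomial $(z-\lambda)^{m_1}$ on $\Omega_1$ and $(z-\nu)^{m_2}$ on $\Omega_2$, where $m_1,m_2\ge1$. Put $N=AB-\lambda\nu$ and
$$k=\begin{cases}
m_1+m_2-2&\text{if }\lambda\nu\ne0,\\
m_1-1&\text{if }\lambda=0,\ \nu\ne0,\\
m_2-1&\text{if }\lambda\ne0,\ \nu=0,\\
\min(m_1,m_2)-1&\text{if }\lambda=\nu=0.
\end{cases}$$
\begin{itemize}
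\item[(i)] Every nonzero $\Y\in I\binom{W_3}{W_1\ W_2}$ satisfies
$$\dep(\Y)=\max\{j:T_\Y N^j\ne0\}\le k.$$
\item[(ii)] The map $\Y\mapsto T_\Y$ embeds $I\binom{W_3}{W_1\ W_2}$ in $\Hom_\h(\Omega_1\otimes\Omega_2,\Omega_3)$.
\item[(iii)] For $\Omega_3=\Omega_1\otimes\Omega_2$, each of the depths $0,1,\dots,k$ occurs.
\end{itemize}
\end{theorem}

\begin{proof}
Part (ii) follows from the two lemmas, and part (iii) will be proved in the next section.

For (i), put $P=A-\lambda$ and $Q=B-\nu$. Then $P^iQ^j\ne0$ exactly when $i<m_1$ and $j<m_2$, and $N=\nu P+\lambda Q+PQ$. We claim that
\begin{equation}\label{nil}
N^k\ne0,\qquad N^{k+1}=0.
\end{equation}
If $\lambda\nu\ne0$, all monomials in $P,Q$ of degree greater than $k$ vanish, and $N^k=\binom{k}{m_1-1}(\nu P)^{m_1-1}(\lambda Q)^{m_2-1}$. If $\lambda=0$ and $\nu\ne0$, then $N=P(\nu+Q)$ with $\nu+Q$ invertible. The third case is symmetric to the second, and in the fourth $N=PQ$. This proves \eqref{nil}.

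Now $t_\Y(x)=x^{\lambda\nu}\,T_\Y\, e^{N\log(x)}$, so the Jacobi map $\Y^{(j)}$ has lowest part $x^{\lambda\nu}T_\Y N^j/j!$. By Lemma \ref{unique}, $\Y^{(j)}=0$ if and only if $T_\Y N^j=0$.
\end{proof}

\section{Logarithmic intertwining operators for $M(1)_a$: The construction}

In this section $\Omega_1$ and $\Omega_2$ are again arbitrary finite-dimensional $\h$-modules. Let $W_{12}=M(1)_a\otimes(\Omega_1\otimes\Omega_2)$.

\begin{proposition}\label{doubling}
There is a Jacobi map $\Phi$ of type $\binom{W_{12}}{W_1\ W_2}$ whose lowest part is the identity of $\Omega_1\otimes\Omega_2$.
\end{proposition}

\begin{proof}
Let $\widetilde\Omega_i$ be the space $\Omega_i$ with $h(0)$ replaced by $\sqrt2\,h(0)$. By (V1) and (V2),
$$U=U_1\otimes U_2,\qquad\text{where}\quad U_i=M(1)_a\oplus\big(M(1)_a\otimes\widetilde\Omega_i\big),$$
is a vertex algebra. Consider the operators
$$b(n)=\frac{h(n)\otimes1+1\otimes h(n)}{\sqrt2},\qquad c(n)=\frac{h(n)\otimes1-1\otimes h(n)}{\sqrt2}$$
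on $U$. The $b(n)$ satisfy \eqref{heis} and commute with all $c(m)$. They are the modes of the vector $b(-1)(\vac\otimes\vac)$. So (V3) gives a homomorphism $\iota:M(1)\to U$, through which $U$ is a weak $M(1)_a$-module with $h(n)$ acting as $b(n)$.

After a linear change of variables, $U$ is the space of polynomials in the $b(-n)$ and $c(-n)$, $n>0$, with coefficients in
$$(\C\oplus\Omega_1)\otimes(\C\oplus\Omega_2)=\C\oplus\Omega_1\oplus\Omega_2\oplus(\Omega_1\otimes\Omega_2).$$
This space of coefficients is annihilated by $b(n)$ for $n>0$. Since the factors $\sqrt2$ cancel, $b(0)$ acts on its four summands as $0$, $h(0)$, $h(0)$ and $A+B$. Therefore, as an $M(1)_a$-module,
$$U=\big(M(1)_a\oplus W_1\oplus W_2\oplus W_{12}\big)\otimes\C[c(-1),c(-2),\dots],$$
with $M(1)_a$ acting on the first factor only. We identify $W_i$ with the submodule $W_i\otimes1$ for $i=1,2$. Let $p:U\to W_{12}$ be the module map which sets all $c(-n)$ to zero and then projects to the fourth summand. Define
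$$\Phi(w_1,x)w_2=p\,Y_U(w_1,x)w_2\in W_{12}((x)),\qquad w_1\in W_1,\ \ w_2\in W_2 .$$
Applying $p$ to the Jacobi identity of $U$ for the vectors $\iota(v)$, $w_1$ and $w_2$, we obtain \eqref{jacobi} for $\Phi$.

Vectors $w_1\in\Omega_1$ and $w_2\in\Omega_2$ lie in $U_1\otimes U_2$ as $w_1\otimes\vac$ and $\vac\otimes w_2$, and
$$Y_U(w_1\otimes\vac,x)(\vac\otimes w_2)=\big(e^{xL(-1)}w_1\big)\otimes w_2,$$
where $L(-1)$ acts in $U_1$. The map $\pi p$ sets all the polynomial variables to zero. By \eqref{L-1}, it sends this series to $w_1\otimes w_2$.
\end{proof}

To state the explicit formula we put
$$\varphi^-(x)=\sum_{n>0}\frac{h(-n)}{n}x^n,\qquad \varphi^+(x)=-\sum_{n>0}\frac{h(n)}{n}x^{-n},$$
and identify $\Omega_1\otimes W_2$ with $M(1)\otimes\Omega_1\otimes\Omega_2$. The following result contains Theorem 7.5 of \cite{M2} (see Remark \ref{jordan}).

\begin{theorem}\label{exist}
For every $T\in\Hom_\h(\Omega_1\otimes\Omega_2,\Omega_3)$,
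$$\Y_T(\cdot,x)=(1\otimes Tx^{AB})\,\Phi(\cdot,x)$$
is a logarithmic intertwining operator, and $T\mapsto\Y_T$ is an isomorphism
$$\Hom_\h(\Omega_1\otimes\Omega_2,\Omega_3)\cong I\binom{W_3}{W_1\ W_2}.$$
Moreover, $\Y_T$ is the unique logarithmic intertwining operator whose restriction to $\Omega_1\otimes W_2$ is
\begin{equation}\label{explicit}
(1\otimes T)\,e^{A\varphi^-(x)}\,e^{A\varphi^+(x)}\,x^{AB}.
\end{equation}
\end{theorem}

\begin{proof}
The factor $1\otimes Tx^{AB}$ is a finite sum of module maps $W_{12}\to W_3$ multiplied by monomials $x^\gamma\log^j(x)$. So $\Y_T$ is a Jacobi map, and its lowest part is $Tx^{AB}$. By Lemma \ref{kz} it is a logarithmic intertwining operator, and by Lemma \ref{unique} the map $T\mapsto\Y_T$ is inverse to $\Y\mapsto T_\Y$.

The map \eqref{explicit} is well defined because $e^{A\varphi^+(x)}$ is a finite sum on each vector, and it also has lowest part $Tx^{AB}$. It satisfies \eqref{comm} for $n\ne0$ because one of the two commutators $[h(n),\varphi^\pm(x)]$ is $x^n$ and the other is zero. It satisfies \eqref{comm} for $n=0$ because $h(0)T=T(A+B)$. By Lemma \ref{unique} it is the restriction of $\Y_T$, and of no other Jacobi map.
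\end{proof}

\begin{proof}[Proof of Theorem \ref{depth} (iii)]
Let $0\le m\le k$. The operator $T=N^{k-m}$ commutes with $A+B$. By \eqref{nil}, $TN^j\ne0$ exactly when $j\le m$. So $\Y_T$ has depth $m$ by part (i).
\end{proof}

\begin{remark}\label{jordan}
Suppose that $h(0)=\lambda+P$ on $\Omega_1$ with $P$ nilpotent, and write $T(w)=T(w\otimes\cdot\,)$. Then $x^{AB}=x^{\lambda B}e^{PB\log(x)}$. Expanding \eqref{explicit} in powers of $P$, we find that for $w\in\Omega_1$ the operator $\Y_T(w,x)$ equals
$$\sum_{r,s\ge0}\frac{\varphi^-(x)^r}{r!}\,e^{\lambda\varphi^-(x)}e^{\lambda\varphi^+(x)}\,T(P^{r+s}w)\,x^{\lambda h(0)}\,\frac{\big(\varphi^+(x)+h(0)\log(x)\big)^s}{s!}.$$
In a Jordan basis, where $Pw_i=w_{i-1}$ and $Pw_1=0$, this is the operator of \cite[Theorem 7.4]{M2}, with summation indices $j=r$ and $l=i-r-s$. Its unique extension to $W_1\otimes W_2$ is the assertion of \cite[Theorem 7.5]{M2}.
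\end{remark}

\begin{remark}\label{embedding}
The embedding in \cite[Theorem 5.5 (ii)]{M2} records the coefficients of $x^{\lambda\nu}\log^j(x)$ in the restriction of $\Y$ to $\Omega_1\otimes\Omega_2$. There are $k+1$ of them, for $0\le j\le k$, so the exponent $k$ in that statement should be read as $k+1$. By \eqref{explicit} these coefficients are $T_\Y N^j/j!$. Theorem \ref{depth} (ii) says that the one with $j=0$ already gives an embedding.
\end{remark}

\section{Hidden logarithmic intertwining operators among $M(1)_a$-modules}

An intertwining operator of positive depth is called {\em hidden} if $L(0)$ is diagonalizable on two of the three modules. We finish by recovering the examples of \cite[Section 11]{M2}, together with their depths.

\begin{corollary}
Let $\Omega_1=\Omega_2$ be a Jordan block of size two with eigenvalue $a$. Then $\Y_{\rm id}\in I\binom{W_{12}}{W_1\ W_2}$ is hidden, and $L(0)$ is not diagonalizable on $W_{12}$. The depth of $\Y_{\rm id}$ is two if $a\ne0$ and one if $a=0$.
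\end{corollary}

\begin{proof}
We have
$$L(0)=\tfrac12(h(0)-a)^2-\tfrac12a^2+\sum_{n>0}h(-n)h(n).$$
The first term vanishes on $W_1=W_2$, so $L(0)$ is diagonalizable there. On $\Omega_1\otimes\Omega_2$ we have $h(0)-a=a+P+Q$ with $P^2=Q^2=0$, so $L(0)$ acts as the nonzero nilpotent operator $a(P+Q)+PQ$. The depth is given by Theorem \ref{depth} (i) and \eqref{nil}, with $m_1=m_2=2$ and $\lambda=\nu=a$.
\end{proof}

\begin{thebibliography}{GKO}

\bibitem[AM1]{AM1} D. Adamovi\'c and A. Milas, Logarithmic intertwining operators and $\mathcal{W}(2,2p-1)$-algebras, arXiv:math/0702081.

\bibitem[AM2]{AM2} D. Adamovi\'c and A. Milas, Lattice construction of logarithmic modules for certain vertex algebras, arXiv:0902.3417.

\bibitem[AM3]{AM3} D. Adamovi\'c and A. Milas, An explicit realization of logarithmic modules for the vertex operator algebra $\mathcal{W}_{p,p'}$, arXiv:1202.6667.

\bibitem[Ar]{Ar} Y. Arike, Logarithmic intertwining operators and the space of conformal blocks over the projective line, arXiv:1103.3834.

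\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, {\em Vertex Operator Algebras and the Monster}, Pure and Applied Mathematics {\bf 134}, Academic Press, 1988.

\bibitem[GKO]{GKO} P. Goddard, A. Kent and D. Olive, Virasoro algebras and coset space models, {\em Phys. Lett. B} {\bf 152} (1985), 88--92.

\bibitem[Gu]{Gu} V. Gurarie, Logarithmic operators in conformal field theory, {\em Nuclear Phys. B} {\bf 410} (1993), 535--549.

\bibitem[HLZ]{HLZ} Y.-Z. Huang, J. Lepowsky and L. Zhang, A logarithmic generalization of tensor product theory for modules for a vertex operator algebra, arXiv:math/0311235.

\bibitem[HY]{HY} Y.-Z. Huang and J. Yang, Logarithmic intertwining operators and associative algebras, arXiv:1104.4679.

\bibitem[KZ]{KZ} V. Knizhnik and A. Zamolodchikov, Current algebra and Wess--Zumino model in two dimensions, {\em Nuclear Phys. B} {\bf 247} (1984), 83--103.

\bibitem[LL]{LL} J. Lepowsky and H. Li, {\em Introduction to Vertex Operator Algebras and Their Representations}, Progress in Mathematics {\bf 227}, Birkh\"auser, 2004.

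\bibitem[Li1]{Li1} H. Li, Representation theory and tensor product theory for vertex operator algebras, Ph.D. thesis, Rutgers University, 1994, arXiv:hep-th/9406211.

\bibitem[Li2]{Li2} H. Li, The physics superselection principle in vertex operator algebra theory, {\em J. Algebra} {\bf 196} (1997), 436--457.

\bibitem[MY]{MY} R. McRae and J. Yang, Vertex algebraic intertwining operators among generalized Verma modules for $\widehat{\mathfrak{sl}(2,\C)}$, arXiv:1510.05457.

\bibitem[M1]{M1} A. Milas, Weak modules and logarithmic intertwining operators for vertex operator algebras, arXiv:math/0101167.

\bibitem[M2]{M2} A. Milas, Logarithmic intertwining operators and vertex operators, arXiv:math/0609306.

\bibitem[R]{R} I. Runkel, A braided monoidal category for free super-bosons, arXiv:1209.5554.

\bibitem[TK]{TK} A. Tsuchiya and Y. Kanie, Vertex operators in conformal field theory on $\mathbb{P}^1$ and monodromy representations of braid group, {\em Adv. Stud. Pure Math.} {\bf 16} (1988), 297--372.

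\bibitem[TZ]{TZ} M. Tuite and A. Zuevsky, A generalized vertex operator algebra for Heisenberg intertwiners, arXiv:1106.6149.

\end{thebibliography}

\end{document}
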